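\documentclass{article}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\chisg}{\chi_\mathrm{SG}}
\newcommand{\qea}{q_\mathrm{EA}}

\title{Infinite-Component Spin Glasses with Weak Bonds\\ Have No Ordered Phase in Three Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Edwards-Anderson model on the cubic lattice when the number $m$ of spin components is infinite. Simulations have long indicated that it has no transition at positive temperature. We prove this for independent, bounded, symmetric couplings with enough weight near zero. The admissible laws are dense in total variation among symmetric laws with a density, although the Gaussian law itself is not one of them. In the first part, we combine gauge symmetry with the convexity of the model to bound its correlations. In the second part, we show that at every positive temperature there is no condensate, correlations decay faster than any power, and the spin-glass susceptibility is finite. For finite $m$, it follows that the Edwards-Anderson order parameter of the infinite lattice is $O((\log m/m)^{1/8})$. We close with some open problems.
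\end{abstract}

\tableofcontents

\section{Vector Spin Glasses}
Most of what is known about spin glasses (SGs) at low temperature comes either from mean-field (MF) theory or from simulations. The review by Altieri and Baity-Jesi~\cite{review} describes this division, and points out that not even the existence of an ordered phase has been settled analytically for the three-dimensional Edwards-Anderson model (EAM). It also discusses spins with $m$ components, whose limit $m\to\infty$ has been proposed as the starting point of an expansion.

Here, we settle the question of the ordered phase in that limit, for a dense class of coupling distributions. We first define the model, recall earlier work and state the results. The tools are derived in Sec.~\ref{sec:methods} and applied in Sec.~\ref{sec:3d}.

\paragraph{The model}
Consider the periodic lattice $(\mathbb Z/L\mathbb Z)^3$, with $L\ge3$ and $N=L^3$ sites. We write $|u-v|$ for the graph distance and $B(u,r)$ for the closed ball. Each site carries a unit vector $S_x\in\mathbb R^m$, and
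\begin{equation}\label{eq:H}
\mathcal H=-m\sum_{\langle xy\rangle}J_{xy}\,S_x\cdot S_y\,.
\end{equation}
The nearest-neighbor couplings are i.i.d., symmetric, and bounded by $1$. We regard $J$ as a symmetric matrix and denote the disorder average by $\E$. The factor $m$ keeps the MF critical temperature finite as $m\to\infty$.

For $m\ge N$, the Gram matrix $Q$ of independent uniform spins has density proportional to $(\det Q)^{(m-N-1)/2}$ on the positive definite matrices with unit diagonal. By Laplace's method, at inverse temperature $\beta$ the correlations $\langle S_u\cdot S_v\rangle$ converge, as $m\to\infty$, to the unique maximizer $X$ of the strictly concave function $\beta\Tr JQ+\log\det Q$ on this set. Equivalently, $X$ is the unique solution of
\begin{equation}\label{eq:X}
X=A^{-1}\,,\qquad A=\Lambda-\beta J\succ0\,,\qquad X_{xx}=1\ \text{ for all }x\,,
\end{equation}
with $\Lambda$ diagonal. These are the usual equations of the $m=\infty$ model~\cite{bray,morris,hastings,aspelmeier,ldy}.

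\paragraph{Order parameter}
Three kinds of order have to be distinguished. The first is long-range order, meaning that $\E X_{uv}^2$ does not vanish at large distances. The second is the generalized Bose-Einstein condensation of Aspelmeier and Moore~\cite{aspelmeier}, in which a positive fraction of $\Tr X=N$ is carried by eigenvalues of $A$ that tend to zero. The third is a divergence of the susceptibility
\begin{equation}
\chisg=\frac1N\sum_{u,v}\E X_{uv}^2=\frac1N\,\E\Tr X^2\,.
\end{equation}
The MF model condenses at low temperature, yet it is found to have no long-range order~\cite{ldy}. Excluding the first kind of order is therefore not enough to exclude a transition. A bound on $\chisg$ excludes all three, because the eigenvalues of $A$ below $\lambda$ carry an average fraction at most $\lambda\chisg$ of $\Tr X$.

\paragraph{Earlier work}
The fully connected model has a transition at positive temperature~\cite{ajkt}. In three dimensions, the numerical studies of Morris \textit{et al.}~\cite{morris} and of Lee, Dhar and Young~\cite{ldy} found $T_c=0$ for Gaussian couplings. Defect energies~\cite{leeyoung} and a perturbative resummation~\cite{viana} suggest that the lower critical dimension is much larger than three. There are also arguments of Mermin-Wagner type against vector SG order in $d\le4$~\cite{schwartz,nishimori}, but they rest on assumptions about the ordered phase, such as unbroken replica or reflection symmetry~\cite{maucourt}. A recent version for the XY gauge glass, summarized in~\cite{nishimori26}, leaves an alternative between absence of order and field chaos. The large-$m$ model of~\cite{vijay}, which has SG phases in three dimensions, has matrix and tensor couplings and differs from Eq.~\eqref{eq:H}. We know of no proof of $T_c=0$ for Eq.~\eqref{eq:X} in three dimensions for any law of couplings that are almost surely nonzero.

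\paragraph{Results}
We assume that there are constants $0<a<1/6$ and $\kappa$ such that
\begin{equation}\label{eq:weak}
\PP(sJ_{xy}\in I)\le\kappa\,s^{-a}\,\PP(J_{xy}\in I)\qquad\text{for all }0<s\le1\text{ and all Borel sets }I\,.
\end{equation}
A change of variables shows that this holds for any density comparable to $|y|^{a-1}$ on $[-1,1]$. An example is
\begin{equation}\label{eq:example}
(1-\epsilon)\,p_0(y)+\epsilon\,\tfrac a2|y|^{a-1}\,,\qquad |y|\le1\,,
\end{equation}
where $p_0$ is any bounded even density on $[-1,1]$ and $\epsilon>0$ is arbitrarily small. The bound on the couplings can be absorbed in $\beta$. Hence every symmetric law with a density, including the Gaussian, is a limit in total variation of laws covered below. In Eq.~\eqref{eq:example} no bond is absent, and all but a fraction $\epsilon$ of the bonds follow the prescribed law.

Throughout, $C$ and $c$ are positive constants that depend only on $\beta$, $a$ and $\kappa$. In particular, they do not depend on $L$ or $m$.

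\begin{theorem}\label{thm:main}
Assume Eq.~\eqref{eq:weak}. For every $\beta\in(0,\infty)$, all $L$, all sites $u,v$, and all $0<\lambda\le1$,
\begin{align}
\E X_{uv}^2&\le C\exp\!\big(-c\,[\log(1+|u-v|)]^{2-6a}\big)\,,\label{eq:decay}\\
\tfrac1N\,\E\,\#\{\text{eigenvalues of $A$ below }\lambda\}&\le C\exp\!\big(-c\,[\log(1/\lambda)]^{2-6a}\big)\,.\label{eq:dos}
\end{align}
Since $2-6a>1$, both $\chisg$ and the second-moment correlation length are bounded uniformly in $L$ at every positive temperature.
\end{theorem}

The theorem also constrains the model with finite $m$, where the thermodynamic limit is taken first. We define the order parameter through two weakly coupled replicas~\cite{vanenter}. With the normalized uniform measure on the spins, let
\begin{equation}\label{eq:qea}
p_m(\varepsilon)=\lim_{L\to\infty}\frac1{mN}\,\E\log\int e^{-\beta\mathcal H(S)-\beta\mathcal H(S')+m\varepsilon\sum_xS_x\cdot S'_x}\,dS\,dS'\,,\qquad \qea(m)=p_m'(0^+)\,.
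\end{equation}

\begin{corollary}\label{cor:m}
Assume Eq.~\eqref{eq:weak}. For every $\beta\in(0,\infty)$ and $m\ge2$, $\ \qea(m)\le C(\log m/m)^{1/8}$.
\end{corollary}

By contrast, the MF order parameter below $T_c$ stays positive as $m\to\infty$~\cite{ajkt}.

\paragraph{Strategy}
Gauge symmetry forces $X_{uv}$ to depend on the couplings of each of the $|u-v|$ cuts that separate $u$ from $v$. This observation underlies Chatterjee's proof of disorder chaos in the Ising EAM~\cite{chatterjee}. At $m=\infty$, convexity bounds the total sensitivity of $X_{uv}$ to rescalings of the couplings around single sites. Together, the two facts make squared correlations at distance $r$ of order $1/r$, up to a factor $(\log r)^{6a}$. This effectively removes one dimension, and puts $d=3$ at the borderline of a Mermin-Wagner argument. The condensate is depleted at the length scale $2^j$ by a fraction of order $j^{-6a}$, and these fractions are not summable. A second multiscale argument then turns the absence of a condensate into rapid decay.

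\section{Analytical Methods}\label{sec:methods}
We use two elementary consequences of Eq.~\eqref{eq:X}. First, $\Lambda_{xx}=1+\beta(JX)_{xx}$ and $|X_{xy}|\le1$, so
\begin{equation}
0\prec A\preceq b:=1+12\beta\,.
\end{equation}
Second, if $\sigma$ is a diagonal matrix of signs, the \emph{gauge transformation} $J\to\sigma J\sigma$ sends $A$ to $\sigma A\sigma$, by uniqueness.

For $0<\lambda\le1$ and $t\ge0$, we set
\begin{equation}
G^\lambda=(A+\lambda)^{-1}\,,\qquad Y^\lambda=X-G^\lambda=\lambda G^\lambda X\,,\qquad P_t=e^{-tA}\,.
\end{equation}
The matrix $Y^\lambda$ is the part of $X$ due to modes of energy at most of order $\lambda$. We drop the superscript when it is clear. The unit vector at site $u$ is $e_u$, the entrywise product is $\circ$, and $\|\cdot\|_\HS$ is the Hilbert-Schmidt norm.

\subsection{The Response to the Couplings}
The first lemma is a complex version of the self-concordance of $\log\det$, familiar from interior-point methods~\cite{nesterov}.

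\begin{lemma}\label{lem:analytic}
Around any real $J$, the matrix $A$ extends analytically to the complex couplings $J+\delta J$ with $\beta\sum_e|\delta J_e|<1/12$, where $e$ runs over the edges. On this domain, $|(P_t)_{uv}|\le1$ and $|Y^\lambda_{uv}|\le3/\lambda$. Moreover, at real $J$,
\begin{equation}\label{eq:edge}
\big\|X^{1/2}(\partial A/\partial J_e)X^{1/2}\big\|_\HS\le2\beta\,.
\end{equation}
\end{lemma}
\begin{proof}
Let $U=\beta X^{1/2}\delta J\,X^{1/2}$. Since $X_{xx}=1$, we have $\|U\|_\HS\le2\beta\sum_e|\delta J_e|<1/6$. Let $\Pi$ be the Hilbert-Schmidt projection onto the matrices $X^{1/2}DX^{1/2}$ with $D$ complex diagonal. On complex symmetric matrices, consider the map
\[
W\longmapsto-(1-\Pi)U+\Pi\big[W^2(1+W)^{-1}\big]\,.
\]
It preserves the ball $\|W\|_\HS\le1/4$, because $1/6+1/12=1/4$. Its Lipschitz constant there is at most $\sum_{k\ge2}k4^{1-k}=7/9$. The fixed point $W$ is thus a uniform limit of analytic functions of $\delta J$.

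Put $A'=A^{1/2}(1+W)A^{1/2}$. As $W+U$ lies in the range of $\Pi$, the matrix $A'+\beta(J+\delta J)$ is diagonal. The fixed-point equation also gives $\Pi[(1+W)^{-1}-1]=0$, which says that $A'^{-1}$ has unit diagonal. For real $\delta J$, the matrix $A'$ is real and positive definite, so it is the solution of Eq.~\eqref{eq:X}.

For complex $\delta J$, the Hermitian part of $A'$ is positive. Hence $\|e^{-tA'}\|\le1$ and $\|(A'+\lambda)^{-1}\|\le1/\lambda$. The entries of $A'^{-1}=X^{1/2}(1+W)^{-1}X^{1/2}$ are at most $4/3$ in modulus. Finally, $W=-(1-\Pi)U$ to first order, which gives Eq.~\eqref{eq:edge}.
\end{proof}

We also need to control many derivatives at once, which is possible in the following directions. Let $J^{x,s}$ be obtained from $J$ by multiplying the six couplings at $x$ by $s$. For a function $f$ of the couplings, define
\[
R_xf=\frac{d}{ds}f(J^{x,s})\Big|_{s=1}\,,\qquad\|Rf\|^2=\sum_x(R_xf)^2\,.
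\]
For real vectors $\varphi,\psi$, let $T(\varphi,\psi)$ be the vector with components $\langle\varphi,(R_xA)\psi\rangle$. It is symmetric in $\varphi$ and $\psi$.

\begin{lemma}\label{lem:T}
For every realization of the couplings,
\begin{align}
\|T(\varphi,\psi)\|^2&\le C\,\langle\varphi,A\varphi\rangle\,\langle\psi,A\psi\rangle\,,\label{eq:T1}\\
\|T(\varphi,\psi)\|^2&\le C\sum_{|y-z|\le1}\varphi_y^2\,\psi_z^2\,.\label{eq:T2}
\end{align}
\end{lemma}
\begin{proof}
Let $E_x=e_xe_x^T$. Since $R_xJ=E_xJ+JE_x$, we have $R_xA=E_xA+AE_x+D$ with $D$ diagonal. The constraint in Eq.~\eqref{eq:X} requires $X(R_xA)X=XE_x+E_xX+XDX$ to have zero diagonal. The diagonal of $D$ is therefore the vector $-2Ke_x$, where $K=(X\circ X)^{-1}$. This gives
\begin{equation}\label{eq:T}
T(\varphi,\psi)=\varphi\circ A\psi+A\varphi\circ\psi-2K(\varphi\circ\psi)\,.
\end{equation}
By the Schur product theorem, $X\circ X\succeq X\circ(b^{-1}\mathbf 1)=b^{-1}\mathbf 1$, where $\mathbf 1$ is the identity matrix. So $K\preceq b$. As $A$ is bounded and couples only nearest neighbors, Eq.~\eqref{eq:T2} follows.

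For Eq.~\eqref{eq:T1}, normalize $\langle\varphi,A\varphi\rangle=\langle\psi,A\psi\rangle=1$. Then $\varphi\varphi^T\preceq X$ and $\psi\psi^T\preceq X$. In particular $|\varphi_x|\le1$, so $\|\varphi\circ A\psi\|^2\le\|A\psi\|^2\le b$. The second term of Eq.~\eqref{eq:T} is bounded in the same way. For $w=\varphi\circ\psi$, the Schur product theorem gives $ww^T\preceq X\circ X$. Hence $\langle w,Kw\rangle\le1$ and $\|Kw\|^2\le b$.
\end{proof}

\subsection{The Gauge Inequality}
We now bound a correlation by its derivatives $R_x$. The difficulty is that $R_x$ does not see the signs of the couplings. We get around it by shrinking the couplings at $x$ to zero. Eq.~\eqref{eq:weak} controls most of this path, and analyticity controls the rest.

\begin{lemma}\label{lem:gauge}
Let $r=|u-v|\ge1$ and $n\ge1$. Take $f=(P_t)_{uv}$ with $B_f=1$, or $f=Y_{uv}^\lambda$ with $B_f=3/\lambda$. Let $\E'$ be the average over any set of couplings that contains all those touching $B(u,r)$, the others being frozen at arbitrary values in $[-1,1]$. Then
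\begin{equation}\label{eq:gauge}
\E'f^2\le\frac{C\,n^{6a}}{r}\,\E'\|Rf\|^2+C\,r^2B_f^2\,e^{-n}\,.
\end{equation}
\end{lemma}
\begin{proof}
For $0\le k<r$, let $\Gamma_k$ be the set of edges leaving $B(u,k)$. These sets are disjoint. Changing the sign of all couplings in $\Gamma_k$ is a gauge transformation that sends $f$ to $-f$. The average of $f$ over these couplings is thus zero, and the Efron-Stein inequality gives $\E'f^2\le\sum_{e\in\Gamma_k}\E'\operatorname{Var}_{J_e}f$. If $x$ is an endpoint of $e$, then $f(J^{x,0})$ does not depend on $J_e$. Summing over $k$, we obtain
\begin{equation}\label{eq:ES}
r\,\E'f^2\le6\sum_{x\in B(u,r)}\E'\big(f(J)-f(J^{x,0})\big)^2\,.
\end{equation}

Fix $x$ and $J$, and let $F(s)=f(J^{x,s})$. Apply Lemma~\ref{lem:analytic} at each real $s\in[-1,1]$. The local extensions agree on the real axis, so $F$ is analytic and bounded by $B_f$ within distance $1/(72\beta)$ of $[-1,1]$. The gauge transformation at $x$ gives $F(-s)=\pm F(s)$, so $|F'|$ is even.

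Bernstein's theorem~\cite[Thm.~8.2]{trefethen} states that a function analytic and bounded by $B$ in a fixed ellipse with foci $\pm1$ is approximated on $[-1,1]$ by polynomials of degree $k$ with error at most $CBe^{-ck}$. We apply it to $F'$, which is bounded by $CB_f$ in such an ellipse by Cauchy's estimate. This gives a deterministic $k\le Cn$ and a polynomial $q$ of degree at most $k$ with
\[
|F'-q|\le CB_f\,e^{-n}\quad\text{on }[-1,1]\,.
\]
The trigonometric polynomial $q(\cos\theta)\sin\theta$ has at most $2k+3$ Fourier coefficients, each bounded by $\frac1\pi\int_{-1}^1|q|$. Therefore $|q(s)|\le(2k+3)\int_{-1}^1|q|$ for $|s|\le1/2$. With $s_0=1/(8k+12)$, the interval $[-s_0,s_0]$ carries at most half of $\int_{-1}^1|q|$. Returning to $F'$,
\begin{equation}\label{eq:remez}
|F(1)-F(0)|\le\int_0^1|F'(s)|\,ds\le2\int_{s_0}^1|F'(s)|\,ds+CB_f\,e^{-n}\,.
\end{equation}

Now $sF'(s)=(R_xf)(J^{x,s})$. Applying Eq.~\eqref{eq:weak} to the six couplings at $x$ gives
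\[
\E'\big[(R_xf)(J^{x,s})^2\big]\le\kappa^6s^{-6a}\,\E'(R_xf)^2\,.
\]
Since $\int_{s_0}^1s^{-1-3a}\,ds\le Cn^{3a}$, Minkowski's inequality and Eq.~\eqref{eq:remez} yield
\[
\E'\big(f(J)-f(J^{x,0})\big)^2\le Cn^{6a}\,\E'(R_xf)^2+CB_f^2\,e^{-2n}\,.
\]
Inserting this in Eq.~\eqref{eq:ES} proves the lemma.
\end{proof}

\subsection{The Range of the Propagators}
The last tools are the standard weighted estimates of Agmon and Davies~\cite{agmon,davies}. They use only the positivity and the finite range of $A$.

\begin{lemma}\label{lem:range}
If $\ell=(48\beta/\lambda)^{1/2}\ge1$ and $0\le\theta\le1$, then
\begin{equation}\label{eq:range}
\sum_ve^{2|u-v|/\ell}\,G_{uv}^2\le4\,(G^2)_{uu}\,,\qquad\sum_ve^{2\theta|u-v|}\,(P_t)_{uv}^2\le e^{12\beta\theta^2t}\,.
\end{equation}
\end{lemma}
\begin{proof}
Let $g=Ge_u$ and $\psi_x=e^{|u-x|/\ell}-1$. Since $\psi_u=0$, we have $\langle\psi^2g,(A+\lambda)g\rangle=0$. For neighboring sites, $(\psi_x-\psi_y)^2\le4\ell^{-2}(1+\psi_x)(1+\psi_y)$. Hence
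\[
\lambda\|\psi g\|^2\le\langle\psi g,(A+\lambda)\psi g\rangle=\frac\beta2\sum_{x,y}J_{xy}(\psi_x-\psi_y)^2g_xg_y\le\frac{12\beta}{\ell^2}\|(1+\psi)g\|^2=\frac\lambda4\|(1+\psi)g\|^2\,.
\]
The triangle inequality then gives $\|(1+\psi)g\|\le2\|g\|$, which is the first bound.

For the second, let $\phi_x=\theta|u-x|$ and $w=e^\phi P_te_u$. Then
\[
\frac d{dt}\|w\|^2=-2\langle w,Aw\rangle+2\beta\sum_{x,y}J_{xy}\big[\cosh(\phi_x-\phi_y)-1\big]w_xw_y\le12\beta\theta^2\|w\|^2\,,
\]
and $\|w\|=1$ at $t=0$.
\end{proof}

\section{The Model in Three Dimensions}\label{sec:3d}
From now on, $\gamma=1-6a\in(0,1)$. The dimension matters because a sphere of radius $r$ has at most $C(1+r)^2$ sites.

\subsection{The Condensate}
The part of the spin length at $u$ that is carried by low-energy modes is $y_u(\lambda)=Y^\lambda_{uu}$. It increases with $\lambda$ and satisfies $c\lambda\le y_u(\lambda)\le1$. We define $M(\lambda)$ as the supremum of its average over the couplings touching $B(u,1/\lambda)$. The supremum runs over $L$, over $u$, and over all values in $[-1,1]$ of the remaining couplings.

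\begin{proposition}\label{prop:M}
For every integer $j\ge0$, $\ M(2^{-j})\le C\exp(-c\,j^\gamma)$.
\end{proposition}
\begin{proof}
Let $\lambda$ be small, and write $M=M(\lambda)$ and $n=20\log(1/\lambda)$. Fix $u$, and let $\E'$ average over the couplings touching $B(u,2/\lambda)$, with the others frozen. For $v\in B(u,1/\lambda)$ we then have $\E'y_v(\lambda)\le M$.

Differentiating $Y=X-G$ gives $R_xY=-Y(R_xA)X-G(R_xA)Y$. Since $YAY\preceq Y$ and $GAG\preceq XAX=X$, Eq.~\eqref{eq:T1} implies
\[
\|RY_{uv}\|^2\le C\big(y_u(\lambda)+y_v(\lambda)\big)\,.
\]
We insert this in Lemma~\ref{lem:gauge}. For $|u-v|\le1/\lambda$ the error term is at most $C\lambda^{16}$, which can be absorbed because $M\ge c\lambda$. Thus
\[
\E'Y_{uv}^2\le\frac{Cn^{6a}M}{1+|u-v|}\qquad\text{for }|u-v|\le1/\lambda\,,
\]
where the case $v=u$ follows from $y_u^2\le y_u$. At larger distances we use $|Y_{uv}|\le1$. With $\ell$ as in Lemma~\ref{lem:range}, we have $\sum_ve^{-2|u-v|/\ell}/(1+|u-v|)\le C\ell^2=C'/\lambda$. Therefore
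\begin{equation}\label{eq:marginal}
\lambda\sum_ve^{-2|u-v|/\ell}\,\E'Y_{uv}^2\le Cn^{6a}M\,.
\end{equation}
This is the step that would fail in $d>3$.

Let $\mu=\E'\lambda(G^2)_{uu}$, which measures the weight of the modes with energy of order $\lambda$. The identity $Y=\lambda G^2+\lambda GY$ gives
\[
\E'y_u(\lambda)=\mu+\lambda\,\E'\sum_vG_{uv}Y_{uv}\le\mu+C\big(\mu\,n^{6a}M\big)^{1/2}\,,
\]
by Cauchy-Schwarz and Eqs.~\eqref{eq:range} and~\eqref{eq:marginal}. There are now two cases, for a small constant $c_0$.
\begin{itemize}
\item If $\mu\le c_0n^{-6a}M$, then $\E'y_u(\lambda/2)\le\E'y_u(\lambda)\le M/2$.
\item Otherwise, we use $y_u(\lambda)-y_u(\lambda/2)=\frac\lambda2(G^{\lambda/2}G^\lambda)_{uu}\ge\frac\lambda2(G^2)_{uu}$. It gives $\E'y_u(\lambda/2)\le M-\mu/2\le(1-\frac{c_0}2n^{-6a})M$.
\end{itemize}
Taking the supremum, $M(\lambda/2)\le\big(1-c\,[\log(1/\lambda)]^{-6a}\big)M(\lambda)$. Iteration over $\lambda=2^{-j}$ proves the claim.
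\end{proof}

This already excludes a condensate. Because the bound is uniform in the distant couplings, it also shows that large regions rich in low-energy modes are very rare.

\begin{lemma}\label{lem:conc}
Let $w_u\ge0$ be deterministic weights with $\sum_uw_u\le1$, and let $\Phi=\sum_uw_uy_u(\lambda)$. For every integer $p\ge1$,
\begin{equation}
\PP\big(\Phi>e^2M(\lambda)+Cp\,\lambda^{-4}\|w\|\big)\le e^{-p}\,,
\end{equation}
where $\|w\|$ is the Euclidean norm.
\end{lemma}
\begin{proof}
Let $D$ be the diagonal matrix of the weights. Since $y_u=1-G_{uu}$, Eq.~\eqref{eq:edge} gives
\[
\Big|\frac{\partial\Phi}{\partial J_e}\Big|=\Big|\Tr\Big(GDG\,\frac{\partial A}{\partial J_e}\Big)\Big|\le2\beta\,\big\|A^{1/2}GDGA^{1/2}\big\|_\HS\le\frac{2\beta\|w\|}\lambda\,.
\]
Let $\Phi^{(u)}$ be the value of $\Phi$ when the couplings touching $B(u,1/\lambda)$ are set to zero. There are at most $C\lambda^{-3}$ of them, so $|\Phi-\Phi^{(u)}|\le\delta:=C\lambda^{-4}\|w\|$. As $\Phi^{(u)}$ does not depend on these couplings, the definition of $M$ gives
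\[
\E\Phi^p\le\sum_uw_u\,\E\big[y_u(\lambda)\,(\Phi^{(u)}+\delta)^{p-1}\big]\le M(\lambda)\,\E(\Phi+2\delta)^{p-1}\le M(\lambda)\,(\|\Phi\|_p+2\delta)^{p-1}\,,
\]
where $\|\Phi\|_p=(\E\Phi^p)^{1/p}$. Either $\|\Phi\|_p\le2p\delta$, or the last expression is at most $eM(\lambda)\|\Phi\|_p^{p-1}$. In both cases $\|\Phi\|_p\le eM(\lambda)+2p\delta$, and Markov's inequality concludes.
\end{proof}

\subsection{Spatial Correlations}
We now feed this information back into the gauge inequality, applied to the heat kernel. By translation invariance, $h(t)=\E(P_t)_{vv}$ does not depend on $v$. It is decreasing and bounded by $1$.

\begin{proposition}\label{prop:h}
For $t\ge1$, $\ h(t)\le C\exp\big(-c\,[\log t]^{1+\gamma}\big)$.
\end{proposition}
\begin{proof}
Let $t$ be large, and set
\[
\rho=t^{1/4}\,,\qquad r_1=t^{1/2}\log^2t\,,\qquad n=2\log^2t\,.
\]
Let $\tau=1/\lambda$ be a power of two in $[\frac12t^{1/10},t^{1/10}]$. Fix $v$ and write $r=|u-v|$. We split the sum $h(2t)=\sum_u\E(P_t)_{uv}^2$ into three ranges of $r$.

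\emph{Short distances, $r\le\rho$.} Since $P_t\preceq X/t$, we have $(P_t)_{uv}^2\le(P_t)_{uu}(P_t)_{vv}\le(P_t)_{vv}/t$. This range contributes at most $C\rho^3h(t)/t=Ct^{-1/4}h(t)$.

\emph{Long distances, $r>r_1$.} By Eq.~\eqref{eq:range} with $\theta=t^{-1/2}$, this range contributes at most $Ce^{-2\log^2t}$.

\emph{Intermediate distances, $\rho<r\le r_1$.} We apply Lemma~\ref{lem:gauge}. Its error terms sum to at most $Cr_1^5e^{-n}\le Ce^{-\log^2t}$. By Duhamel's formula, the vector with components $R_x(P_t)_{uv}$ equals $-I_{uv}-I_{vu}$, where
\[
I_{uv}=\int_0^{t/2}T(P_se_u,P_{t-s}e_v)\,ds\,.
\]
Translation invariance gives $\E\|I_{vu}\|^2=\E\|I_{2v-u,v}\|^2$, and the map $u\mapsto2v-u$ preserves $r$. Apart from the error terms, this range therefore contributes at most
\begin{equation}\label{eq:mid}
Cn^{6a}\sum_{u:\ \rho<r\le r_1}\frac1r\,\E\|I_{uv}\|^2\,.
\end{equation}
Write $I_{uv}=I^<_{uv}+I^>_{uv}$, according to whether $s<\tau$ or $s>\tau$.

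For the first part we use Eq.~\eqref{eq:T2}, together with $\sum_u(P_s)_{uy}^2\le1$ and $\sum_z(P_{t-s})_{zv}^2\le(P_t)_{vv}$:
\[
\sum_u\|I^<_{uv}\|^2\le C\tau\int_0^\tau\sum_u\sum_{|y-z|\le1}(P_s)_{uy}^2\,(P_{t-s})_{zv}^2\,ds\le C\tau^2(P_t)_{vv}\,.
\]
Its contribution to Eq.~\eqref{eq:mid} is at most $Cn^{6a}\tau^2h(t)/\rho\le Cn^{6a}t^{-1/20}h(t)$.

For the second part we use Eq.~\eqref{eq:T1}. For $\tau\le s\le t/2$ and $\alpha>0$,
\[
\alpha e^{-2s\alpha}\le\frac C{s^2}\,\frac{\lambda}{\alpha(\alpha+\lambda)}\,,\qquad\alpha e^{-2(t-s)\alpha}\le\frac1t\,e^{-t\alpha/2}\,.
\]
By the spectral theorem, $(AP_{2s})_{uu}\le Cs^{-2}y_u(\lambda)$ and $(AP_{2(t-s)})_{vv}\le t^{-1}(P_{t/2})_{vv}$. Integrating the square root of their product over $s$ gives
\[
\|I^>_{uv}\|^2\le\frac{C\log^2t}{t}\;y_u(\lambda)\,(P_{t/2})_{vv}\,.
\]
Choose the weights $w_u=1/(C_1r_1^2\,r)$ for $\rho<r\le r_1$, and $w_u=0$ otherwise. For a large enough constant $C_1$ they sum to at most $1$, and $\|w\|\le Cr_1^{-3/2}\le Ct^{-3/4}$. With $\Phi$ as in Lemma~\ref{lem:conc}, the contribution of $I^>$ to Eq.~\eqref{eq:mid} is at most
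\[
Cn^{6a}\log^6t\;\E\big[\Phi\,(P_{t/2})_{vv}\big]\,.
\]
Apply that lemma with $p=\lceil n\rceil$. Since $\lambda^{-4}\|w\|\le Ct^{-7/20}$, and both $\Phi$ and $(P_{t/2})_{vv}$ are at most $1$,
\[
\E\big[\Phi\,(P_{t/2})_{vv}\big]\le C\big(M(\lambda)+n\,t^{-7/20}\big)\,h(t/2)+e^{-n}\,.
\]

Collecting the three ranges, and using $n^{6a}\le C\log^2t$, we find
\begin{equation}\label{eq:rec}
h(2t)\le C\log^8t\,\big(M(\lambda)+t^{-1/20}\big)\,h(t/2)+Ce^{-\log^2t}\,.
\end{equation}
By Proposition~\ref{prop:M}, $M(\lambda)\le C\exp(-c\log^\gamma t)$, which beats the power of the logarithm. For $h_j=h(4^j)$, Eq.~\eqref{eq:rec} at $t=2\cdot4^j$ thus gives, for some $c_1>0$ and all large $j$,
\[
h_{j+1}\le e^{-c_1j^\gamma}h_j+e^{-c_1j^2}\,.
\]
Since $(j+1)^{1+\gamma}-j^{1+\gamma}\le4j^\gamma$ and $\gamma<1$, induction yields $h_j\le C\exp(-c_1j^{1+\gamma}/8)$. The monotonicity of $h$ extends the bound to all $t\ge1$.
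\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The number of eigenvalues of $A$ below $\lambda$ is at most $e\Tr P_{1/\lambda}$. So Eq.~\eqref{eq:dos} follows from Proposition~\ref{prop:h}, because $1+\gamma=2-6a$.

For Eq.~\eqref{eq:decay}, let $r=|u-v|\ge1$ and write $X_{uv}=\int_0^\infty(P_t)_{uv}\,dt$. For $t\le r$, Eq.~\eqref{eq:range} with $\theta=\min\{1,1/(12\beta)\}$ gives $|(P_t)_{uv}|\le e^{-\theta r/2}$. For $t>r$, we use $\E(P_t)_{uv}^2\le h(2t)$. By Minkowski's inequality,
\[
\big(\E X_{uv}^2\big)^{1/2}\le r\,e^{-\theta r/2}+\int_r^\infty h(2t)^{1/2}\,dt\le C\exp\big(-c\,[\log(1+r)]^{1+\gamma}\big)\,.\qedhere
\]
\end{proof}

\subsection{Finitely Many Components}
To prove Corollary~\ref{cor:m}, we compare the free energies at finite and infinite $m$ on a lattice whose size grows slowly with $m$.

\begin{proof}[Proof of Corollary~\ref{cor:m}]
Let $0\le\varepsilon\le1$, and let $p_{m,L}(\varepsilon)$ be the expression in Eq.~\eqref{eq:qea} before the limit is taken. Removing a bond changes $m^{-1}$ times the logarithm of the partition function by at most $2\beta$. Cutting a large lattice into cubes of side $L$ therefore shows that the limit exists and that
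\begin{equation}\label{eq:cut}
|p_m(\varepsilon)-p_{m,L}(\varepsilon)|\le C/L\,.
\end{equation}

Let $\mathcal Q$ be the set of positive definite $2N\times2N$ matrices with unit diagonal, and define
\[
\mathcal J=\begin{pmatrix}\beta J&\varepsilon\mathbf 1\\ \varepsilon\mathbf 1&\beta J\end{pmatrix}\,,\qquad\F(\varepsilon)=\tfrac12\max_{Q\in\mathcal Q}\big(\Tr\mathcal JQ+\log\det Q\big)\ge0\,.
\]
For $m>2N+1$, the partition function of the two replicas is $\mathcal N(\mathcal J)/\mathcal N(0)$, where
\[
\mathcal N(\mathcal J)=\int_{\mathcal Q}e^{\frac m2\Tr\mathcal JQ}\,(\det Q)^{(m-2N-1)/2}\,dQ\,.
\]
As $|\Tr\mathcal JQ|\le CN$, the integrand is at most $\exp(m\F+CN^2)$. Let $Q_*$ be the maximizer, and consider the subset $(1-\frac1m)Q_*+\frac1m\mathcal Q$. It has relative volume $m^{-N(2N-1)}$. On it, $Q\succeq(1-\frac1m)Q_*$ and $\det Q\le1$, so the integrand is at least $\exp(m\F-CN)$. The same bounds hold for $\mathcal N(0)$, with $\F$ replaced by $0$. Hence
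\begin{equation}\label{eq:laplace}
\big|p_{m,L}(\varepsilon)-\E\F(\varepsilon)/N\big|\le CL^3\log m/m\,.
\end{equation}

For any diagonal $\Lambda'$ with $\Lambda'-\mathcal J\succ0$, we have $2\F\le\Tr\Lambda'-2N-\log\det(\Lambda'-\mathcal J)$. Equality holds at $\varepsilon=0$ for $\Lambda'=\Lambda\oplus\Lambda$. For $\varepsilon>0$, choose $\Lambda'=(\Lambda+\varepsilon)\oplus(\Lambda+\varepsilon)$. Then $\Lambda'-\mathcal J$ is orthogonally equivalent to $A\oplus(A+2\varepsilon)$. Using $\log(1+z)\ge z-z^2/2$ and $\Tr X=N$,
\[
\F(\varepsilon)-\F(0)\le\varepsilon N-\tfrac12\log\det(\mathbf 1+2\varepsilon X)\le\varepsilon^2\Tr X^2\,.
\]

Let $\eta=(\log m/m)^{1/4}$ and $L=\lceil1/\eta\rceil$, with $m$ large. Theorem~\ref{thm:main} and Eqs.~\eqref{eq:cut} and~\eqref{eq:laplace} give $p_m(\varepsilon)-p_m(0)\le C\varepsilon^2+C\eta$. Since $p_m$ is convex, $\qea(m)\le C\varepsilon+C\eta/\varepsilon$, and we take $\varepsilon=\eta^{1/2}$. The remaining values of $m$ are covered by $\qea(m)\le1$.
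\end{proof}

\section{Conclusions}

\paragraph{Universality classes}
Under Eq.~\eqref{eq:weak}, the three-dimensional EAM with $m=\infty$ is paramagnetic at all positive temperatures. The MF model has a transition at positive temperature, and so does the uniform ferromagnet with $m=\infty$ on the same lattice, which is the spherical model~\cite{stanley}. The result thus reflects both the dimension and the randomness of the signs.

Our proof does not cover the Gaussian or $\pm J$ laws. For a bounded law whose density is positive and bounded near zero, Eq.~\eqref{eq:weak} requires $a\ge1$. The depletions $j^{-6a}$ in Proposition~\ref{prop:M} are then summable, and the argument gives no conclusion. What we have shown is that every symmetric law with a density can be changed, by an arbitrarily small amount in total variation, into one with $T_c=0$.

\paragraph{Open problems}
Several questions remain: the role of the weak bonds \textit{[can the factor $n^{6a}$ in Lemma~\ref{lem:gauge} be removed, as would be needed for the Gaussian law?]}; the form of the decay \textit{[is it exponential, as expected in a paramagnet~\cite{ldy}?]}; the lower critical dimension \textit{[is $T_c=0$ also in $d=4$ and $5$, as the defect energies indicate~\cite{leeyoung}?]}; and finite $m$ \textit{[at a fixed temperature, does $\qea(m)$ vanish exactly once $m$ is large?]}. Corollary~\ref{cor:m} shows that, for these couplings, any SG order in three dimensions disappears as $m$ grows. An expansion in $1/m$ at fixed temperature must therefore start from a paramagnet.

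\end{document}
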